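# Multiple semi-classical Laguerre polynomials and the Painlevé systems of type $A_{2r}^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Jordaan expressed the recurrence coefficients for the weight $x^\lambda\exp(-x^2+tx)$ through parabolic cylinder solutions of the fourth Painlevé equation. We extend their theorem to multiple orthogonal polynomials for any number $r$ of such weights. All $2r$ nearest neighbour recurrence coefficients are explicit rational functions of one Wronskian solution of the Noumi–Yamada system of type $A_{2r}^{(1)}$. We prove that these Wronskians have no zeros in the half-plane $\operatorname{Re}t\le0$, and that this half-plane is optimal. We also obtain large degree asymptotics of the coefficients, uniformly in the multi-index and, for the diagonal coefficients, uniformly in $r$.

**Keywords:** Multiple orthogonal polynomials; Recurrence coefficients; Noumi–Yamada systems; Wronskians; Parabolic cylinder functions

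**Mathematics Subject Classification:** 34M55, 33C47, 42C05, 41A60

## 1. Introduction

The subject of this paper is the recurrence coefficients of polynomials that are simultaneously orthogonal with respect to the semi-classical Laguerre weights
$$
\omega_j(x;t)=x^{\lambda_j}\exp(-x^2+tx),\qquad x>0,\quad j=1,\dots,r, \tag{1.1}
$$
where $\lambda_j>-1$ and $\lambda_i-\lambda_j\notin\mathbb Z$ for $i\ne j$. We show that they are governed by the system
$$
\frac{dg_i}{dz}+g_i\sum_{k=1}^r(g_{i+2k-1}-g_{i+2k})=2(\theta_{i+1}-\theta_i),\quad 0\le i\le 2r,\qquad \sum_{i=0}^{2r}g_i=2z. \tag{1.2}
$$
Here $g_{i+2r+1}=g_i$, and the $\theta_i$ are constants with $\theta_{2r+1}=\theta_0+1$. Up to scaling, (1.2) is the system of type $A_{2r}^{(1)}$ of Noumi and Yamada [21]. For $r=1$ it is the symmetric form of the fourth Painlevé equation $\mathrm{P_{IV}}$.

The case of one weight has been studied in detail. Boelen and Van Assche [7] found a discrete Painlevé system for the coefficients, and Filipuk, Van Assche and Zhang [13] related them to $\mathrm{P_{IV}}$. Clarkson and Jordaan [10] identified the solution in terms of Wronskians of parabolic cylinder functions. Large degree expansions at fixed $t$ are given by Vanlessen [23] and by Min and Chen [19]. For the equivalent generalized Freud weight [11] they are given to all orders by Clarkson, Fradi and Jordaan [8]. For complex $t$ and the quartic weight, which corresponds to $\lambda=\pm\frac12$, Riemann–Hilbert analysis yields regions that are free of poles when the degree is large [4, 6].

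For several weights, the recurrence coefficients of the classical families are known explicitly [22]. An exponential cubic weight on two contours is treated in [14], and Mano and Tsuda [18] connect Hermite–Padé approximation with isomonodromic deformations. We know of no earlier treatment of the recurrence coefficients for (1.1) with $r\ge2$.

We prove three main results.

1. For every $r$, the recurrence coefficients are explicit rational functions of a Wronskian solution of (1.2) (Theorem 4.2). The case $r=1$ is the main result of [10].
2. Wronskians of parabolic cylinder functions of arbitrary distinct negative orders have no zeros in a closed half-plane (Theorem 5.4). Hence the polynomials exist, and the solutions of (1.2) have no poles, for $\operatorname{Re}t\le0$ and in every degree.
3. For large degree $N$, a single scalar equation determines the diagonal coefficients for all multi-indices at once. The relative error is $O(N^{-2})$ for fixed $r$, and $O(N^{-3/2})$ uniformly in $r$ (Theorem 6.4). The other coefficients are treated in Theorem 6.5.

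Background on multiple orthogonal polynomials is collected in §2, and on dressing chains and Wronskians in §3. The three results are proved in §4, §5 and §6 respectively, and §7 contains a discussion.

## 2. Multiple orthogonal polynomials

Let $\mathbf n=(n_1,\dots,n_r)$ have non-negative integer entries, let $\mathbf e_j$ be the unit vectors, and put
$$
N=n_1+\dots+n_r,\qquad \nu_j=n_j+\lambda_j .
$$
The type II multiple orthogonal polynomial $P_{\mathbf n}(x;t)$ is the monic polynomial of degree $N$ such that
$$
\int_0^\infty x^lP_{\mathbf n}\,\omega_j\,dx=0,\qquad 0\le l<n_j,\quad 1\le j\le r. \tag{2.1}
$$
The index $\mathbf n$ is *normal* if this linear system is non-singular. When all indices are normal, the nearest neighbour relations
$$
xP_{\mathbf n}=P_{\mathbf n+\mathbf e_j}+b_{\mathbf n,j}P_{\mathbf n}+\sum_{k=1}^r a_{\mathbf n,k}P_{\mathbf n-\mathbf e_k},\qquad 1\le j\le r, \tag{2.2}
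$$
hold [22]. Here $a_{\mathbf n,j}=0$ if $n_j=0$, and otherwise
$$
a_{\mathbf n,j}=\frac{h_{\mathbf n,j}}{h_{\mathbf n-\mathbf e_j,j}},\qquad h_{\mathbf n,j}=\int_0^\infty x^{n_j}P_{\mathbf n}\,\omega_j\,dx. \tag{2.3}
$$
The next identity is known from the multidimensional Toda lattice [3].

**Lemma 2.1.** *If all indices are normal, then $\partial_tP_{\mathbf n}=-\sum_k a_{\mathbf n,k}P_{\mathbf n-\mathbf e_k}$.*

*Proof.* Differentiating (2.1) gives $\int_0^\infty x^l(\partial_tP_{\mathbf n})\,\omega_j\,dx=-\delta_{l,n_j-1}h_{\mathbf n,j}$ for $l<n_j$. By (2.3), the polynomial $\partial_tP_{\mathbf n}+\sum_ka_{\mathbf n,k}P_{\mathbf n-\mathbf e_k}$ therefore satisfies (2.1). Its degree is less than $N$, so it vanishes. ∎

## 3. Dressing chains and Wronskians

Throughout, $z=\frac12t$, and both $\partial$ and a prime denote $d/dz$.

### 3.1 Dressing chains

The following description of (1.2) goes back to Veselov and Shabat [24] and Adler [1].

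**Lemma 3.1.** *Suppose that*
$$
f_i^2+f_i'=V_i+2\theta_i,\qquad f_i^2-f_i'=V_{i+1}+2\theta_i,\qquad 0\le i\le 2r, \tag{3.1}
$$
*with $V_{2r+1}=V_0-2$ and $f_0+\dots+f_{2r}=z$. Put $f_{2r+1}=f_0$. Then the functions $g_i=f_i+f_{i+1}$ satisfy (1.2).*

*Proof.* Eliminating $V_{i+1}$ gives $g_i'+g_i(f_{i+1}-f_i)=2(\theta_{i+1}-\theta_i)$. The alternating sum in (1.2) telescopes to $f_{i+1}-f_i$. ∎

### 3.2 Wronskians of parabolic cylinder functions

Put $\psi_0=1$, and for $\kappa>0$ put
$$
\psi_\kappa(z)=\int_0^\infty x^{\kappa-1}e^{-x^2/4+zx}\,dx=2^{\kappa/2}\,\Gamma(\kappa)\,e^{z^2/2}D_{-\kappa}(-\sqrt2\,z),
$$
where $D_\nu$ is the parabolic cylinder function [20, §12.5]. Then $\psi_\kappa'=\psi_{\kappa+1}$ for $\kappa>0$, and $\psi_\kappa$ solves
$$
\psi''=2z\psi'+2\zeta\psi \tag{3.2}
$$
with $\zeta=\kappa$. If $\psi$ solves (3.2), then $\psi'$ solves it with $\zeta+1$ in place of $\zeta$.

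For a finite set $K=\{\kappa_1<\dots<\kappa_m\}\subset[0,\infty)$ define
$$
W_K=\mathcal W(\psi_{\kappa_1},\dots,\psi_{\kappa_m}),\qquad \sigma_K=\frac{W_K'}{W_K},\qquad \mathcal L_K\psi=e^{-z^2/2}\,\frac{\mathcal W(\psi_{\kappa_1},\dots,\psi_{\kappa_m},\psi)}{W_K},
$$
where $\mathcal W$ is the Wronskian and $W_\emptyset=1$. We write $K\cup\kappa$ for $K\cup\{\kappa\}$, and $K+1$ for the translate of $K$. If $0\notin K$, expansion along the column of $\psi_0$ gives
$$
W_{K\cup0}=W_{K+1},\qquad \mathcal L_{K\cup0}\,\psi=\mathcal L_{K+1}\,\psi'. \tag{3.3}
$$

**Lemma 3.2.** *For real $z$ we have $W_K>0$ and $\sigma_K'\ge0$.*

*Proof.* By (3.3) we may assume that $0\notin K$. Andréief's identity gives
$$
W_K=\int_{0<x_1<\dots<x_m}\det\big[x_l^{\kappa_i-1}\big]\prod_{i<l}(x_l-x_i)\prod_le^{-x_l^2/4+zx_l}\,dx .
$$
The generalized Vandermonde determinant is positive. So $W_K>0$, and $\sigma_K'$ is the variance of $x_1+\dots+x_m$ under a probability measure. ∎

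### 3.3 Darboux transformations

For $\kappa\ge0$ with $\kappa\notin K$, define the following functions of $z$:
$$
\varphi_K(\kappa)=\mathcal L_K\psi_\kappa,\qquad f_K(\kappa)=\partial\ln\varphi_K(\kappa)=\sigma_{K\cup\kappa}-\sigma_K-z,\qquad U_K=z^2-1+2|K|-2\sigma_K'.
$$
If $\psi$ solves (3.2), then $\chi=e^{-z^2/2}\psi$ solves $\chi''=(z^2-1+2\zeta)\chi$. Crum's theorem [12], applied to this equation, states that
$$
(\mathcal L_K\psi)''=(U_K+2\zeta)\,\mathcal L_K\psi,\qquad \mathcal L_{K\cup\kappa}=\big(\partial-f_K(\kappa)\big)\mathcal L_K . \tag{3.4}
$$
With $f=f_K(\kappa)$ we have $U_{K\cup\kappa}=U_K-2f'$. Hence
$$
f^2+f'=U_K+2\kappa,\qquad f^2-f'=U_{K\cup\kappa}+2\kappa, \tag{3.5}
$$
$$
(\partial+f)\,\mathcal L_{K\cup\kappa}\psi=2(\zeta-\kappa)\,\mathcal L_K\psi. \tag{3.6}
$$
For distinct $\kappa,\mu\in[0,\infty)\setminus K$, put
$$
S_K(\kappa,\mu)=f_K(\kappa)+f_{K\cup\kappa}(\mu)=\sigma_{K\cup\kappa\cup\mu}-\sigma_K-2z,
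$$
which is symmetric in $\kappa$ and $\mu$.

**Lemma 3.3.** *We have*
$$
\frac{\varphi_{K\cup\kappa}(\mu)}{\varphi_K(\mu)}=f_K(\mu)-f_K(\kappa)=\frac{2(\mu-\kappa)}{S_K(\kappa,\mu)}. \tag{3.7}
$$
*For real $z$, moreover,*
$$
S_K(\kappa,\mu)>0,\qquad f_K(\kappa)^2\le z^2+2|K|+2\kappa. \tag{3.8}
$$

*Proof.* Applying (3.4) and (3.6) to $\psi_\mu$ gives (3.7), which is the superposition formula of Wahlquist and Estabrook [25].

By Lemma 3.2, the sign of $\varphi_K(\mu)$ is $(-1)^p$, where $p$ is the number of elements of $K$ greater than $\mu$. So the left side of (3.7) has the sign of $\mu-\kappa$, and $S_K>0$. Adding the two equations (3.5) gives $f^2=z^2+2|K|+2\kappa-\sigma_K'-\sigma_{K\cup\kappa}'$, and Lemma 3.2 gives the remaining inequality. ∎

## 4. Semi-classical Laguerre weights

To a multi-index $\mathbf n$ we attach the set of $N$ positive numbers
$$
K(\mathbf n)=\{\lambda_j+l:\ 1\le l\le n_j,\ 1\le j\le r\}
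$$
and the Wronskian
$$
\Delta_{\mathbf n}=\mathcal W(\psi_{\lambda_1+1},\dots,\psi_{\nu_1},\ \dots,\ \psi_{\lambda_r+1},\dots,\psi_{\nu_r})=\pm W_{K(\mathbf n)}.
$$

**Lemma 4.1.** *The index $\mathbf n$ is normal if and only if $\Delta_{\mathbf n}\ne0$, which is always so for real $t$. With $K=K(\mathbf n)$,*
$$
b_{\mathbf n,j}=\frac{d}{dt}\ln\frac{\Delta_{\mathbf n+\mathbf e_j}}{\Delta_{\mathbf n}}=\tfrac12\big\{z+f_K(\nu_j+1)\big\}, \tag{4.1}
$$
$$
a_{\mathbf n,j}=\frac{\Delta_{\mathbf n+\mathbf e_j}\Delta_{\mathbf n-\mathbf e_j}}{4\Delta_{\mathbf n}^2}=\frac{\varphi_K(\nu_j+1)}{4\,\varphi_{K\setminus\nu_j}(\nu_j)}\qquad(n_j\ge1). \tag{4.2}
$$

*Proof.* The moments are $\int_0^\infty x^{\kappa-1+l}e^{-x^2+tx}dx=2^{-\kappa-l}\psi_\kappa^{(l)}(z)$. So the determinant of (2.1) is a non-zero multiple of $W_K$. Also, (2.1) says that the operator $P_{\mathbf n}(\frac12\partial;t)$, with its coefficients written on the left, annihilates $\psi_\kappa$ for each $\kappa\in K$. Therefore
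$$
\mathcal L_K=2^Ne^{-z^2/2}P_{\mathbf n}(\tfrac12\partial;t). \tag{4.3}
$$
In particular $P_{\mathbf n}=x^N-\frac12\sigma_Kx^{N-1}+\cdots$, and the coefficient of $x^N$ in (2.2) gives (4.1). Next,
$$
2^{N+\nu_j+1}h_{\mathbf n,j}=e^{z^2/2}\varphi_K(\nu_j+1)=(-1)^{n_{j+1}+\dots+n_r}\,\Delta_{\mathbf n+\mathbf e_j}/\Delta_{\mathbf n},
$$
so (4.2) follows from (2.3). ∎

We now form a closed cycle of sets. Put $J_0=J_{2r+1}=K(\mathbf n)$ and
$$
J_i=J_{i-1}\cup\{\nu_i+1\},\qquad J_{r+i}=J_{r+i-1}\setminus\{\lambda_i+1\},\qquad 1\le i\le r,
$$
so that $J_{2r}=K(\mathbf n)+1$. Define
$$
f_i=\frac{d}{dz}\ln\frac{W_{J_{i+1}}}{W_{J_i}}+\begin{cases}-z,&0\le i<r,\\ \phantom{-}z,&r\le i\le2r,\end{cases}\qquad f_{2r+1}=f_0,\qquad g_i=f_i+f_{i+1}. \tag{4.4}
$$

**Theorem 4.2.** *The functions $g_0,\dots,g_{2r}$ in (4.4) satisfy (1.2) with*
$$
(\theta_0,\dots,\theta_{2r})=(\nu_1,\dots,\nu_r,\lambda_1,\dots,\lambda_r,0).
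$$
*The recurrence coefficients for the weights (1.1) are*
$$
b_{\mathbf n,j}=z-\tfrac12\sum_{k=1}^rg_{2k-1}+\tfrac12\Phi_j,\qquad a_{\mathbf n,j}=\frac{B_0(\nu_j)}{2^{r+1}\prod_{k\ne j}(\nu_j-\nu_k)}. \tag{4.5}
$$
*Here $\Phi_1=0$, and for $j\ge2$, $\Phi_j$ is the finite continued fraction*
$$
\Phi_j=\frac{2(\nu_j-\nu_1)}{g_0\,+}\ \frac{2(\nu_j-\nu_2)}{g_1\,+}\cdots\frac{2(\nu_j-\nu_{j-1})}{g_{j-2}}.
$$
*The polynomial $B_0(\zeta)$ is defined by*
$$
B_{2r+1}=0,\qquad B_{2r}=1,\qquad B_{i-1}=g_{i-1}B_i+2(\zeta-\theta_i)B_{i+1},\quad 1\le i\le2r. \tag{4.6}
$$

*Proof.* Let $K=K(\mathbf n)$. Put $V_i=U_{J_i}+2$ for $i\le2r$, and $V_{2r+1}=U_K=V_0-2$. By (4.4) and (3.3),
$$
f_i=f_{J_i}(\theta_i+1)\ \ (i<r),\qquad f_i=-f_{J_{i+1}}(\theta_i+1)\ \ (r\le i<2r),\qquad f_{2r}=-f_K(0).
$$
Hence (3.5) gives (3.1), where for $i=2r$ we use $U_{K\cup0}=U_{K+1}+2$. The sum of the $f_i$ telescopes to $z$, so Lemma 3.1 gives (1.2).

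To find $b_{\mathbf n,j}$, put $u_i=f_{J_i}(\nu_j+1)-f_i$ for $0\le i\le j-1$. Then $u_{j-1}=0$, and (3.7) gives
$$
u_i=\frac{2(\nu_j-\theta_i)}{g_i+u_{i+1}},\qquad i<j-1.
$$
Thus $u_0=\Phi_j$. Since $f_0=z-\sum_kg_{2k-1}$, the first formula in (4.5) follows from (4.1).

To find $a_{\mathbf n,j}$, we compute $\mathcal L_K\psi'$ in two ways. Let $\psi$ be any solution of (3.2) with $\zeta\notin K\cup\{\nu_1,\dots,\nu_r\}$, and put
$$
\chi_{2r+1}=\chi=\mathcal L_K\psi,\qquad \chi_i=(\partial+f_i)\chi_{i+1}.
$$
By (3.1) and downward induction, $\chi_i''=(V_i+2\zeta)\chi_i$ and $(\partial-f_i)\chi_i=2(\zeta-\theta_i)\chi_{i+1}$. Hence
$$
\chi_{i-1}=g_{i-1}\chi_i+2(\zeta-\theta_i)\chi_{i+1}.
$$
Comparison with (4.6) shows that $\chi_0=B_0\chi'+A\chi$, with $A$ independent of $\psi$. Now (3.3) gives $\chi_{2r}=\mathcal L_{K+1}\psi'$, then (3.4) gives $\chi_r=\mathcal L_{J_r}\psi'$, and (3.6) evaluates $\chi_0$. The result is
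$$
2^r\prod_k(\zeta-\nu_k)\,\mathcal L_K\psi'=B_0\chi'+A\chi .
$$
On the other hand, (4.3), Lemma 2.1 and (3.6) give
$$
\mathcal L_K\psi'=\chi'+z\chi+4\sum_ka_{\mathbf n,k}\,\mathcal L_{K\setminus\nu_k}\psi=\chi'+z\chi+\sum_k\frac{2a_{\mathbf n,k}}{\zeta-\nu_k}\big\{\chi'+f_{K\setminus\nu_k}(\nu_k)\chi\big\},
$$
where terms with $n_k=0$ are absent. The map $\psi\mapsto\chi$ is injective by (3.6), so $\chi$ ranges over a two-dimensional space. We may therefore equate the coefficients of $\chi'$:
$$
1+\sum_{k=1}^r\frac{2a_{\mathbf n,k}}{\zeta-\nu_k}=\frac{B_0(\zeta)}{2^r\prod_k(\zeta-\nu_k)}.
$$
Taking the residue at $\zeta=\nu_j$ completes the proof. ∎

**Remarks 4.3.**

1. For $r=1$ put $q=-g_1$. Then (4.5) and (1.2) give
$$
b_n=\tfrac12q+\tfrac12t,\qquad a_n=\tfrac14g_0g_1+\tfrac12n=-\tfrac18q'-\tfrac18q^2-\tfrac14zq+\tfrac12n+\tfrac14\lambda .
$$
These are the formulae of [10].
2. Closing a Darboux chain by translating blocks of seed functions is a known device. It is used with one block for $\mathrm{P_{IV}}$ in [5], and with several blocks of Hermite polynomials for the rational solutions of (1.2) in [9, 15]. What is new in Theorem 4.2 is the identification (4.5).

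## 5. A zero-free half-plane

From now on $K$ denotes a finite subset of $(0,\infty)$, and
$$
y_K=f_K(0)=\frac{d}{dz}\ln\frac{W_{K+1}}{W_K}-z.
$$
We derive a closed algebraic system for the $y_K$, with $K$ ranging over all such sets. Define
$$
F(u,v;\kappa)=\tfrac12\Big\{u-v+\sqrt{(u+v)^2+8\kappa}\Big\}=u+\frac{4\kappa}{u+v+\sqrt{(u+v)^2+8\kappa}}. \tag{5.1}
$$
The *neighbours* of $K=\{\kappa_1<\dots<\kappa_m\}$ are the sets
$$
K_j^-=\{\kappa_1,\dots,\kappa_{j-1},\kappa_{j+1}+1,\dots,\kappa_m+1\},\qquad K_j^0=K_j^-\cup\kappa_j,\qquad K_j^+=K_j^0\cup(\kappa_j+1),
$$
for $1\le j\le m$. The listed elements are distinct because the $\kappa_i$ increase. For a family $Y=(Y_K)$ put
$$
(TY)_K=-z+\sum_{j=1}^mw_j[Y],\qquad w_j[Y]=\frac{2}{F(Y_{K_j^-},Y_{K_j^0};\kappa_j)+F(Y_{K_j^0},Y_{K_j^+};\kappa_j+1)}. \tag{5.2}
$$

**Lemma 5.1.** *For real $z$,*
$$
f_K(\kappa)=F(y_K,y_{K\cup\kappa};\kappa),\qquad \kappa>0,\ \kappa\notin K. \tag{5.3}
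$$
*Moreover $w_j[y]=2/S_{K_j^-}(\kappa_j,\kappa_j+1)>0$, and $y=Ty$.*

*Proof.* By (3.7) with $\mu=0$,
$$
\big(f_K(\kappa)-y_K\big)\big(f_K(\kappa)+y_{K\cup\kappa}\big)=2\kappa.
$$
The second factor is positive by (3.8), which selects the root (5.3). The formula for $w_j[y]$ follows.

Now pass from $K$ to $K+1$ by raising $\kappa_m,\dots,\kappa_1$ in turn. By (3.7),
$$
\sigma_{K+1}-\sigma_K=\sum_j\big\{f_{K_j^-}(\kappa_j+1)-f_{K_j^-}(\kappa_j)\big\}=\sum_jw_j[y].\qquad∎
$$

The system $y=Ty$ takes the place of the discrete Painlevé I equation. Our use of positivity and iteration is modelled on the treatment of that equation in [2, 17].

**Lemma 5.2.** *Let $z$ be real, and let $Y,\hat Y$ be positive on the neighbours $J$ of $K$. Put $d_J=|\ln(Y_J/\hat Y_J)|$ and $Y(s)=Y^s\hat Y^{1-s}$. Suppose that $(TY(s))_K>0$ for $0\le s\le1$. Then for some $s\in[0,1]$,*
$$
\left|\ln\frac{(TY)_K}{(T\hat Y)_K}\right|\le\sum_jp_j\rho_j\max_{*\in\{-,0,+\}}d_{K_j^*},\qquad p_j=\frac{w_j}{\sum_iw_i-z}.
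$$
*Here $\rho_j$ is the larger value of $\rho=(u+v)/\sqrt{(u+v)^2+8\kappa}<1$ at the two triples $(u,v;\kappa)$ occurring in $w_j$, and $w_j,\rho_j$ are evaluated at $Y(s)$.*

*Proof.* We have $F_u=\frac12(1+\rho)$ and $F_v=-\frac12(1-\rho)$, so
$$
u|F_u|+v|F_v|=\rho F. \tag{5.4}
$$
Hence $|\frac{d}{ds}\ln w_j|\le\rho_j\max_*d_{K_j^*}$. Apply the mean value theorem to $\ln(TY(s))_K$. ∎

**Theorem 5.3.** *Let $Y_K^{(0)}=-z$ and $Y^{(k+1)}=TY^{(k)}$, with principal square roots. Then $y_K$ is holomorphic in $\operatorname{Re}z<0$, and $Y_K^{(k)}\to y_K$ locally uniformly there. In that half-plane $\operatorname{Re}(y_K+z)\ge0$.*

*Proof.* Put $x=-\operatorname{Re}z>0$. If $\operatorname{Re}u,\operatorname{Re}v\ge x$, then $(u+v)^2+8\kappa\notin(-\infty,0]$. So $F$ is holomorphic at $(u,v)$, and the second form in (5.1) gives $\operatorname{Re}F>x$. By induction, each $Y_K^{(k)}$ is holomorphic in the half-plane, with
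$$
\operatorname{Re}\big(Y_K^{(k)}+z\big)\ge0,\qquad \big|Y_K^{(k)}+z\big|\le|K|/x. \tag{5.5}
$$

Now let $z=-x$ be real. Lemma 5.1 gives first $y_K\ge x$ and then $y_K\le x+|K|/x$. Apply Lemma 5.2 to $Y^{(k)}$ and $y$. There $w_j\le1/x$, so $\sum_jp_j\le m/(m+x^2)$ when $|K|\le m$. The quantities $D_k(m)=\sup_{|K|\le m}|\ln(Y_K^{(k)}/y_K)|$ therefore satisfy
$$
D_k(m)\le\frac{m}{m+x^2}D_{k-1}(m+1)\le\dots\le\ln\Big(1+\frac{m+k}{x^2}\Big)\prod_{l=m}^{m+k-1}\frac{l}{l+x^2}.
$$
As $k\to\infty$ the right side is $O(k^{-x^2}\ln k)$. Thus $Y_K^{(k)}\to y_K$ on the negative real axis.

By (5.5) and Vitali's theorem, the sequence converges locally uniformly in the half-plane. By the identity theorem, its limit is the meromorphic function $y_K$. ∎

**Theorem 5.4.** *For every finite set $K\subset(0,\infty)$, the Wronskian $W_K$ has no zeros in $\operatorname{Re}z\le0$. No half-plane $\operatorname{Re}z\le c$ with $c>0$, and no sector $|\arg(-z)|\le\vartheta$ with $\vartheta>\frac12\pi$, has this property.*

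*Proof.* Let $K\ne\emptyset$. By Theorem 5.3, the identity (5.3) continues analytically to $\operatorname{Re}z<0$. So by (5.1), each $f_K(\kappa)+z$ with $\kappa>0$ is holomorphic there and has positive real part. The same then holds for
$$
\sigma_K=\sum_j\big\{f_{\{\kappa_1,\dots,\kappa_{j-1}\}}(\kappa_j)+z\big\}.
$$
Hence $W_K\ne0$ in the open half-plane. If $W_K$ had a zero $z_0$ of order $p$ on the imaginary axis, then $\sigma_K(z_0-s)\sim-p/s$ as $s\downarrow0$. This contradicts $\operatorname{Re}\sigma_K>0$.

For optimality, take $K=\{\kappa\}$ and put $z=i\sqrt{2\kappa-1}+\kappa^{-1/6}s$. As $\kappa\to\infty$, the function $\chi=e^{-z^2/2}\psi_\kappa$ satisfies $\chi_{ss}=\{2\sqrt2\,is+o(1)\}\chi$, locally uniformly in $s$. Normalize so that $|\chi|+|\chi_s|=1$ at $s=0$. A subsequence then converges to a non-trivial solution of $\chi_{ss}=2\sqrt2\,is\chi$.

This solution has a zero. Otherwise, being entire of finite order, it would equal $e^Q$ with $Q$ a polynomial, and $Q_{ss}+Q_s^2$ cannot have degree one. By Hurwitz's theorem, $\psi_\kappa$ has a zero at $i\sqrt{2\kappa}+O(\kappa^{-1/6})$ along the subsequence. ∎

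**Corollary 5.5.** *If $\operatorname{Re}t\le0$ or $t$ is real, then every multi-index is normal for the weights (1.1). The recurrence coefficients and the solution (4.4) of (1.2) have no poles at such points. Furthermore, $\operatorname{Re}b_{\mathbf n,j}>0$ when $\operatorname{Re}t<0$.*

*Proof.* Combine Lemmas 3.2 and 4.1 with Theorem 5.4 and its proof. ∎

## 6. Asymptotics for large degree

In this section $z$ is real. Let $\eta_K$ be the positive root of
$$
\eta+z=\sum_{\kappa\in K}\frac1{\sqrt{\eta^2+2\kappa}}. \tag{6.1}
$$
By monotonicity, it exists and is unique when $z<\sum_{\kappa\in K}(2\kappa)^{-1/2}$. Equation (6.1) is an analogue of the genus zero equation for the Kontsevich integral [16]. We show that $\eta_K$ approximates $y_K$.

For $0<\delta<1$, define two classes of sets $K$ with $|K|\le N/\delta$:

- $\mathcal A(\delta,N)$ consists of those with at least $\delta N$ elements in $(0,N/\delta]$;
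- $\mathcal B(\delta,N)\subset\mathcal A(\delta,N)$ consists of those with at least $\delta N$ elements in $[\delta N,N/\delta]$.

Passing to a neighbour adds or deletes at most one element, and raises each other element by $0$ or $1$. So at most $\frac12\delta N$ such steps lead from $\mathcal A(\delta,N)$ into $\mathcal A(\frac12\delta,N)$, and likewise for $\mathcal B$.

We take $N$ large and $z\le\varepsilon\sqrt N$, and put $M=N+z^2$. The number $\varepsilon=\varepsilon(\delta)\in(0,1]$ is decreased finitely many times below. Unless stated otherwise, the positive constants $c,C$ and all implied constants depend only on $\delta$.

**Lemma 6.1.** *If $K\in\mathcal A(\delta,N)$, then $\eta_K$ exists, and both $y_K$ and $\eta_K$ lie in $[c\sqrt M,C\sqrt M]$. Also $\eta_K+z\ge cN/\sqrt M$.*

*Proof.* Existence follows from $\sum_\kappa(2\kappa)^{-1/2}\ge c\sqrt N$. The upper bounds follow from (3.8) and from $\eta_K+z\le|K|/\eta_K$.

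If $\kappa_j\le N/\delta$, then $(\eta_K^2+2\kappa_j)^{-1/2}\ge c/\sqrt M$, and also $w_j[y]\ge c/\sqrt M$ by Lemma 5.1 and (3.8). So both $y_K$ and $\eta_K$ are at least $-z+cN/\sqrt M$. For small $\varepsilon$, this is at least a constant multiple of $\sqrt M$. ∎

The next lemma shows that the first order error in (6.1) cancels.

**Lemma 6.2.** *If $K\in\mathcal A(\delta,N)$, then $\sum_jw_j[\eta]=(\eta_K+z)\{1+O(M^{-2})\}$.*

*Proof.* Put
$$
R_j=\sqrt{\eta_K^2+2\kappa_j},\qquad \Omega=\sum_iR_i^{-3},\qquad \Omega_j=\sum_{i>j}R_i^{-3},\qquad H(u)=\sqrt u+z-\sum_{\kappa\in K}(u+2\kappa)^{-1/2}.
$$
For $u\asymp M$ we have $H_u\asymp M^{-1/2}$ and $H_{uu}=O(M^{-3/2})$. Let $\gamma=1/H_u(\eta_K^2)=2/(\eta_K^{-1}+\Omega)$.

Fix $j$, and let $\eta_{-1},\eta_0,\eta_1$ be the roots of (6.1) for $K_j^-,K_j^0,K_j^+$. Then $H(\eta_l^2)=G_l(\eta_l^2)$, where $G_l(u)$ is the change in $\sum(u+2\kappa)^{-1/2}$ on passing from $K$ to that neighbour. For $u\asymp M$,
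$$
G_l=O(M^{-1/2}),\qquad \frac{dG_l}{du}=O(M^{-3/2}),\qquad G_l(\eta_K^2)=-\Omega_j+\frac l{R_j}+O(M^{-3/2}).
$$
Since $H(\eta_K^2)=0$, we obtain first $\eta_l^2-\eta_K^2=O(1)$, and then by Taylor's theorem
$$
\eta_l^2=\eta_K^2-\gamma\Omega_j+l\gamma/R_j+O(M^{-1}).
$$
Consequently
$$
\tfrac12(\eta_{-1}-\eta_1)=-\frac{\gamma}{2\eta_KR_j}+O(M^{-3/2}),\qquad \tfrac14(\eta_0+\eta_{\pm1})^2=\eta_K^2-\gamma\Omega_j\pm\frac{\gamma}{2R_j}+O(M^{-1}).
$$
By (5.1), the denominator of $w_j[\eta]$ is
$$
2R_j+\frac{1-\gamma/(2\eta_K)-\gamma\Omega_j}{R_j}+O(M^{-3/2})=2R_j+\frac{\gamma(\frac12\Omega-\Omega_j)}{R_j}+O(M^{-3/2}).
$$
As $\gamma\Omega\le2$, it follows that
$$
w_j[\eta]=R_j^{-1}\{1+O(M^{-2})\}-\tfrac12\gamma R_j^{-3}\big(\tfrac12\Omega-\Omega_j\big).
$$
Now sum over $j$. We have $\sum_jR_j^{-1}=\eta_K+z$ and
$$
\gamma\sum_jR_j^{-3}\big(\tfrac12\Omega-\Omega_j\big)=\tfrac12\gamma\sum_jR_j^{-6}=O(M^{-2})\sum_jR_j^{-1}.\qquad∎
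$$

**Theorem 6.3.** *As $N\to\infty$,*
$$
y_K=\eta_K\{1+O(N^{-\alpha})\},\qquad y_K+z=(\eta_K+z)\{1+O(N^{-\alpha})\},
$$
*uniformly in each of the following cases:*

*(i) $K\in\mathcal B(\delta,N)$ and $z\le\varepsilon\sqrt N$, with $\alpha=2$;*

*(ii) $K\in\mathcal A(\delta,N)$ and $z\le z_0$, with $\alpha=\frac32$. Here $z_0>0$ is arbitrary, and the constants may depend on it.*

*Proof.* Put $d_K=|\ln(y_K/\eta_K)|$, which is bounded on $\mathcal A(\frac12\delta,N)$ by Lemma 6.1. Suppose that $K$ and its neighbours lie in this class. We use $u\le F\le u+\sqrt{2\kappa}$ and $1-\rho\ge\frac12(1-\rho^2)$. On each family $y^s\eta^{1-s}$ these give
$$
w_j\le\frac C{\sqrt M},\qquad w_j\ge\frac c{\sqrt M}\ \text{ if }\kappa_j\le\frac{2N}\delta,\qquad \sum_jw_j-z\asymp\sqrt M,\qquad 1-\rho_j\ge c\,\frac{\min(\kappa_j,M)}M. \tag{6.2}
$$
Lemmas 5.1, 5.2 and 6.2 now yield
$$
d_K\le\sum_jp_j\rho_j\max_*d_{K_j^*}+CN^{-2}, \tag{6.3}
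$$
where
$$
1-\sum_jp_j\rho_j=\frac{\sum_jw_j(1-\rho_j)-z}{\sum_jw_j-z}. \tag{6.4}
$$

(i) On $\mathcal B(\frac12\delta,N)$, the numerator in (6.4) is at least $cN^2M^{-3/2}-z$. For small $\varepsilon$ this is at least a constant multiple of $\sqrt M$. So $\sum_jp_j\rho_j\le\beta$ for some $\beta=\beta(\delta)<1$. Starting from $K\in\mathcal B(\delta,N)$, we may iterate (6.3) $k=\lfloor\frac12\delta N\rfloor$ times. This gives
$$
d_K\le\frac{CN^{-2}}{1-\beta}+C\beta^k=O(N^{-2}).
$$

(ii) If $z\le-\sqrt N$, the numerator in (6.4) is at least $\sqrt{M/2}$, and the same argument applies. So let $-\sqrt N<z\le z_0$. Then $M\asymp N$, and by (6.2),
$$
\sum_jp_j\le1+CN^{-1/2},\qquad p_j\ge c/N\ \text{ if }\kappa_j\le2N/\delta .
$$
In this range (6.3) need not be a contraction, so we introduce a weight. Let $a\ge1$ be a constant to be chosen, take $N\ge a^2$, and put
$$
\ell=a\sqrt N,\qquad X_K=\exp\Big\{-aN^{-3/2}\sum_{\kappa\in K}\min(\kappa,\ell)\Big\}.
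$$
Then $e^{-2a^2/\delta}\le X_K\le1$ on $\mathcal A(\frac12\delta,N)$.

Let $m_0$ be the number of elements of $K$ not exceeding $\ell-1$. Passing from $K$ to $K_j^*$ increases the sum in $X_K$ by at least $(m_0-j)_+-\ell$. Therefore
$$
X_{K_j^*}/X_K\le e^{a^2/N}\tau_j,\qquad \tau_j=\exp\{-aN^{-3/2}(m_0-j)_+\}\le1 .
$$
There are two cases.

- If $m_0\ge\frac14\delta N$, then $\kappa_j\le N$ and $\tau_j\le1-caN^{-1/2}$ for all $j\le\frac18\delta N$.
- Otherwise, at least $\frac14\delta N$ indices satisfy $\ell-1<\kappa_j\le2N/\delta$. For these, $\rho_j\le1-caN^{-1/2}$ by (6.2).

In either case the $p_j$ for these indices sum to at least $c$. Hence, with $c$ and $C$ independent of $a$,
$$
\sum_jp_j\rho_j\max_*\frac{X_{K_j^*}}{X_K}\le e^{a^2/N}\Big(1+\frac{C-ca}{\sqrt N}\Big)\le1-\frac1{\sqrt N},
$$
provided that first $a$ and then $N$ are large. Dividing (6.3) by $X_K$ gives
$$
\frac{d_K}{X_K}\le\big(1-N^{-1/2}\big)\max_{j,*}\frac{d_{K_j^*}}{X_{K_j^*}}+O(N^{-2}).
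$$
Iterating $\lfloor\frac12\delta N\rfloor$ times gives $d_K=O(N^{-3/2})+O(e^{-c\sqrt N})$.

This proves the first formula in both cases. Applied with $\frac12\delta$ in place of $\delta$, it holds for the neighbours of $K$ as well. Then (5.4) gives $w_j[y]=w_j[\eta]\{1+O(N^{-\alpha})\}$, and the second formula follows from Lemmas 5.1 and 6.2. ∎

We return to the recurrence coefficients, writing $\eta_{\mathbf n}$ for $\eta_{K(\mathbf n)}$.

**Theorem 6.4.** *Let $\Lambda,t_0>0$, and suppose that $\lambda_k\le\Lambda N$ for all $k$. As $N\to\infty$,*
$$
b_{\mathbf n,j}=\tfrac14\Big\{t+\eta_{\mathbf n}-\eta_{\mathbf n+\mathbf e_j}+\sqrt{(\eta_{\mathbf n}+\eta_{\mathbf n+\mathbf e_j})^2+8(\nu_j+1)}\Big\}\big\{1+O(N^{-3/2})\big\},
$$
*uniformly in $r$, $j$, $\mathbf n$, the $\lambda_k$ and $t\le t_0$. For fixed $r$ the error is $O(N^{-2})$, uniformly for $t\le\varepsilon\sqrt N$, where $\varepsilon=\varepsilon(r,\Lambda)>0$.*

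*Proof.* Both $K(\mathbf n)$ and $K(\mathbf n+\mathbf e_j)$ lie in $\mathcal A(\delta,N)$ with $\delta=1/(\Lambda+2)$. Some $n_k$ is at least $N/r$. So for fixed $r$ and large $N$, they also lie in $\mathcal B(\delta,N)$ with $\delta=\min\{1/(3r),1/(\Lambda+2)\}$.

Put $K=K(\mathbf n)$, $\kappa=\nu_j+1$ and $v=y_K+y_{K\cup\kappa}$. By (4.1), (5.1) and (5.3),
$$
2b_{\mathbf n,j}=(y_K+z)+\frac{4\kappa}{v+\sqrt{v^2+8\kappa}}. \tag{6.5}
$$
Both terms are positive, and Theorem 6.3 determines each of them with the stated relative error. ∎

**Theorem 6.5.** *Fix $r$ and $\lambda_1,\dots,\lambda_r$. Let $\xi$ be the positive root of*
$$
(r+1)\xi+\tfrac12t=\sum_{k=1}^r\xi_k,\qquad \xi_k=\sqrt{\xi^2+2n_k}.
$$
*As $N\to\infty$, uniformly over all multi-indices and all $t\le\varepsilon\sqrt N$,*
$$
b_{\mathbf n,j}=\big(\tfrac14t+\tfrac12\xi_j\big)\{1+O(N^{-1})\},
$$
$$
a_{\mathbf n,j}=\frac{n_j\nu_j}{(\xi_j+\xi)^{r+1}}\prod_{k\ne j}\frac{(\nu_j-\lambda_k)(\xi_j+\xi_k)}{\nu_j-\nu_k}\,\{1+O(N^{-1})\}.
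$$

*Proof.* Let $K=K(\mathbf n)$, and write $\approx$ for equality up to a factor $1+O(N^{-1})$. The function $Q(u)=\sum_k(\sqrt{u^2+2n_k}-u)$ is decreasing, and $Q(0)\ge\sqrt{2N}>z$. So $\xi+z=Q(\xi)$ has a unique positive root.

Comparing the sum in (6.1) with an integral gives $\eta_K+z\approx Q(\eta_K)$. The function $u+z-Q(u)$ has slope at least one, so $|\eta_K-\xi|=O((\eta_K+z)/N)$. Thus $\eta_K\approx\xi$ and $\eta_K+z\approx\xi+z$.

Suppose that $J$ differs from $K$ in a bounded number of elements. Then $\eta_J^2=\eta_K^2+O(1)$, as in Lemma 6.2, and so $y_J\approx\xi$ by Theorem 6.3(i). By (5.3) and (5.4), for $\kappa>0$ and $\mu\ge0$,
$$
S_J(\kappa,\mu)\approx\sqrt{\xi^2+2\kappa}+\sqrt{\xi^2+2\mu}. \tag{6.6}
$$
Also, (6.5) gives $2b_{\mathbf n,j}\approx z+\sqrt{\xi^2+2\nu_j+2}$. Replacing the square root by $\xi_j$ changes this by $O(M^{-1/2})$, which is $O((\xi+z)/N)$ by Lemma 6.1. This proves the first formula.

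The second formula is trivial if $n_j=0$. So let $n_j\ge1$ and $I=K\setminus\nu_j$. By (3.3), (3.7) and (6.6),
$$
\varphi_{I+1}(\nu_j+1)=\varphi_{I\cup0}(\nu_j)=\frac{2\nu_j\,\varphi_I(\nu_j)}{S_I(\nu_j,0)}\approx\frac{2\nu_j\,\varphi_I(\nu_j)}{\xi_j+\xi}.
$$
We pass from $I+1$ to $K$ by adjoining $\lambda_j+1$ and, for each $k\ne j$ with $n_k\ge1$, replacing $\nu_k+1$ by $\lambda_k+1$. By (3.7) and (6.6), these operations multiply $\varphi(\nu_j+1)$ by factors
$$
\approx\frac{2n_j}{\xi_j+\xi}\qquad\text{and}\qquad\approx\frac{(\nu_j-\lambda_k)(\xi_j+\xi_k)}{(\nu_j-\nu_k)(\xi_j+\xi)}
$$
respectively. The last expression equals $1$ when $n_k=0$. The result now follows from (4.2). ∎

**Remarks 6.6.**

1. For fixed $t$ and $n_k=N/r+O(1)$, Theorem 6.5 gives
$$
b_{\mathbf n,j}=(r+1)\sqrt{\frac N{2r(2r+1)}}+\frac{(r+1)t}{4(2r+1)}+O(N^{-1/2}).
$$
2. For $r=1$, the quantity $\frac12(y_{K(n)}+z)$ is the recurrence coefficient $\beta_{2n}$ of the generalized Freud weight. Expanding (6.1) at fixed $t$, with $\mu=2\lambda+1$, Theorem 6.3(i) gives
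$$
\beta_{2n}=\sqrt{\frac n6}\Big\{1+\frac{\sqrt6\,t}{12n^{1/2}}+\frac{t^2-12\mu}{48n}-\frac{\sqrt6\,t\mu}{16n^{3/2}}+O(n^{-2})\Big\},
$$
in agreement with [8].

## 7. Discussion

The correspondence of [10] is the first member of a family, in which $r$ semi-classical Laguerre weights correspond to the Painlevé system of type $A_{2r}^{(1)}$. The analytic results come from enlarging the lattice of multi-indices to all finite sets of exponents, where the Wronskians satisfy the closed system $y=Ty$. For this reason Theorems 5.4 and 6.3 also cover the sets $\{\lambda+1+\vartheta l:0\le l<N\}$ with any $\vartheta>0$, which correspond to biorthogonal polynomials of Muttalib–Borodin type.

For one weight and fixed $t$, the expansions of [8, 23] go to higher order than ours. The gain in §6 lies in the number of weights and in the uniformity. We have not treated the range $t>\varepsilon\sqrt N$, and we do not know whether the exponent $\frac32$ in Theorem 6.4 can be raised to $2$ uniformly in $r$.

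## References

[1] V.E. Adler, Nonlinear chains and Painlevé equations, *Physica D* **73** (1994) 335–351.

[2] S.M. Alsulami, P. Nevai, J. Szabados and W. Van Assche, A family of nonlinear difference equations: existence, uniqueness, and asymptotic behavior of positive solutions, *J. Approx. Theory* **193** (2015) 39–55.

[3] A.I. Aptekarev, M. Derevyagin, H. Miki and W. Van Assche, Multidimensional Toda lattices: continuous and discrete time, *SIGMA* **12** (2016) 054.

[4] A. Barhoumi, Asymptotics of polynomials orthogonal with respect to a generalized Freud weight with application to special function solutions of Painlevé-IV, arXiv:2312.11294.

[5] D. Bermúdez and D.J. Fernández C., Supersymmetric quantum mechanics and Painlevé IV equation, *SIGMA* **7** (2011) 025.

[6] P. Bleher, R. Gharakhloo and K.T.-R. McLaughlin, Phase diagram and topological expansion in the complex quartic random matrix model, *Commun. Pure Appl. Math.* **77** (2024).

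[7] L. Boelen and W. Van Assche, Discrete Painlevé equations for recurrence coefficients of semiclassical Laguerre polynomials, *Proc. Amer. Math. Soc.* **138** (2010) 1317–1331.

[8] P.A. Clarkson, A. Fradi and K. Jordaan, On the asymptotic expansion of the recurrence coefficients for generalized Freud weights, arXiv:2612.11113.

[9] P.A. Clarkson, D. Gómez-Ullate, Y. Grandati and R. Milson, Cyclic Maya diagrams and rational solutions of higher order Painlevé systems, arXiv:1811.09274.

[10] P.A. Clarkson and K. Jordaan, The relationship between semi-classical Laguerre polynomials and the fourth Painlevé equation, *Constr. Approx.* **39** (2014) 223–254.

[11] P.A. Clarkson, K. Jordaan and A. Kelil, A generalized Freud weight, *Stud. Appl. Math.* **136** (2016) 288–320.

[12] M.M. Crum, Associated Sturm–Liouville systems, *Quart. J. Math. Oxford* **6** (1955) 121–127.

[13] G. Filipuk, W. Van Assche and L. Zhang, The recurrence coefficients of semi-classical Laguerre polynomials and the fourth Painlevé equation, *J. Phys. A* **45** (2012) 205201.

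[14] G. Filipuk, W. Van Assche and L. Zhang, Multiple orthogonal polynomials associated with an exponential cubic weight, *J. Approx. Theory* **190** (2015) 1–25.

[15] D. Gómez-Ullate, Y. Grandati and R. Milson, Complete classification of rational solutions of $A_{2n}$-Painlevé systems, arXiv:2010.00076.

[16] C. Itzykson and J.-B. Zuber, Combinatorics of the modular group II: the Kontsevich integrals, *Int. J. Mod. Phys. A* **7** (1992) 5661–5705.

[17] J.S. Lew and D.A. Quarles, Nonnegative solutions of a nonlinear recurrence, *J. Approx. Theory* **38** (1983) 357–379.

[18] T. Mano and T. Tsuda, Hermite–Padé approximation, isomonodromic deformation and hypergeometric integral, *Math. Z.* **285** (2017) 397–431.

[19] C. Min and Y. Chen, Painlevé IV, Chazy II, and asymptotics for recurrence coefficients of semi-classical Laguerre polynomials and their Hankel determinants, arXiv:2208.05883.

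[20] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.

[21] M. Noumi and Y. Yamada, Higher order Painlevé equations of type $A_l^{(1)}$, *Funkcial. Ekvac.* **41** (1998) 483–503.

[22] W. Van Assche, Nearest neighbor recurrence relations for multiple orthogonal polynomials, *J. Approx. Theory* **163** (2011) 1427–1448.

[23] M. Vanlessen, Strong asymptotics of Laguerre-type orthogonal polynomials and applications in random matrix theory, *Constr. Approx.* **25** (2007) 125–175.

[24] A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schrödinger operator, *Funct. Anal. Appl.* **27** (1993) 81–96.

[25] H.D. Wahlquist and F.B. Estabrook, Bäcklund transformation for solutions of the Korteweg–de Vries equation, *Phys. Rev. Lett.* **31** (1973) 1386–1390.
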